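\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\cal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\per}{per}

\begin{document}

\begin{center}
{\large\bf GLSMs, discretely gauged joins, and double mirrors\\
of Picard rank one}
\end{center}

We construct six families of pairs of Calabi-Yau threefolds of Picard rank one
which are derived equivalent but not birational. They come from one-parameter
gauged linear sigma models (GLSMs), obtained from joins by gauging a finite group
that acts on all factors at once. One of the models is abelian, and three have a
strongly coupled phase with cubic interactions. We prove the derived equivalences
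by writing their kernels explicitly, as vector bundles built from matrix
factorizations. We also determine which joins of Hori's gauge theories give free
quotients on both sides of the duality.

\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}

\tableofcontents

\section{Introduction}

A single GLSM \cite{witten} can have two Calabi-Yau phases that are not
birational. One of them is then typically produced by nonperturbative effects
\cite{ht,hori}, and the two are expected to have equivalent derived categories.
Knapp and Sharpe \cite{ks} realized in this way the three pairs that Inoue
\cite{inoue} obtained from joins. Those threefolds have Picard rank two or three.

In Picard rank one such pairs are scarce. The recent account by Kapustka, Rampazzo
and Samal \cite{krs} has four deformation families: the Pfaffian-Grassmannian pair
\cite{rodland,bc}, the Reye congruence pair \cite{hosono}, the intersections of two
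Grassmannians \cite{or,bcp,cks}, and their own pair of degrees $33$ and $21$. They
suggest that this list may be complete.

The purpose of this paper is to show that joins give six more. By a Calabi-Yau
threefold we mean a smooth complex projective threefold with trivial canonical
bundle and $h^{0,1}=h^{0,2}=0$. We write $H$ for the ample generator of the Picard
group modulo torsion, and ${\rm Dic}_3$ for the nonabelian group
$\Z_3\rtimes\Z_4$.

\medskip\noindent{\bf Theorem.} {\it For each row of the table there is a family of
pairs $(X,Y)$ of Calabi-Yau threefolds, both having the listed numerical
invariants, such that for a general pair $D^b(X)\cong D^b(Y)$ and $X$ is not
birational to $Y$. The kernel of the equivalence is a vector bundle.}
\begin{center}
\begin{tabular}{c|ccccc}
model & $(h^{1,1},h^{2,1})$ & $H^3$ & $c_2\cdot H$ & $\pi_1(X)$ & $\pi_1(Y)$\\ \hline
I & $(1,19)$ & $18$ & $36$ & $\Z_2$ & $\Z_2$\\
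II & $(1,9)$ & $12$ & $24$ & $\Z_3$ & $\Z_3$\\
III & $(1,7)$ & $6$ & $12$ & $\Z_6$ & $\Z_6$\\
IV & $(1,5)$ & $6$ & $12$ & $\Z_6$ & $\Z_6$\\
V & $(1,3)$ & $3$ & $6$ & $\Z_{12}$ & ${\rm Dic}_3$\\
VI & $(1,9)$ & $2$ & $8$ & $\Z_2^3$ & $\Z_2^3$
\end{tabular}
\end{center}
The four families of \cite{krs} have $h^{2,1}=50,26,51,52$, so none of them appears
here. In each row $X$ is the $r\gg0$ phase of a GLSM with one Fayet-Iliopoulos
parameter $r$, and we identify $Y$ with the $r\ll0$ phase. That identification is
a physical argument, as in \cite{ks}. The proof of the theorem does not use it.

Several ingredients have appeared before. The universal covers in models I--V are
sections of joins of del Pezzo manifolds, a construction of Galkin
(see \cite{inoue}). The Hodge numbers $(1,19)$ were computed in
\cite[section 2.5]{ks}; we shall see that they belong to an index two subgroup of
the gauge group used there. The dualities of the individual factors in models I and
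II are closely related to the homological projective dualities of
\cite{rennemo,kuz}, and duality for joins is developed in \cite{kp}. The threefold
in model VI is one of the free quotients studied in \cite{hua}, and such toric
complete intersections have duals in terms of Clifford algebras \cite{bl}. What we
add is the choice of gauging that makes both sides smooth, a direct proof of the
equivalences, and the proof of non-birationality.

In section~\ref{sect:joins} we give the GLSMs and their geometric phases. In
section~\ref{sect:dual} we construct the kernels and discuss the $r\ll0$ phases.
In section~\ref{sect:birat} we show that the pairs are not birational.
Appendix~\ref{app:smooth} checks the smoothness of the members with extra symmetry.

\section{Joins with discrete gauge groups}
\label{sect:joins}

\subsection{Overview}

The joins of gauge theories in \cite[section 2.6]{ks} are assembled from blocks. A
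block has matter fields $x$, a gauge group with a distinguished $U(1)$, and a
vector $\mu(x)$ of composite fields which transforms only under that $U(1)$. One
identifies the $U(1)$'s of all the blocks, and imposes linear equations on the
composites with Lagrange multipliers $p$.

If each block has a finite symmetry preserving $\mu$, we may also gauge a subgroup
of the product of these symmetries. In Hori's duality between $SO(k)$ and $O_+(k')$
theories \cite{hori}, the reflection is gauged on exactly one side. Gauging none of
the reflections, or all of them, therefore tends to leave fixed curves in one of
the phases. We will gauge a subgroup that acts freely in both.

\subsection{Example: cyclic joins}

\subsubsection{The GLSM}

Let $(d,n)$ be $(2,3)$ or $(3,2)$. Let $U=\C^n$ have a basis $u_0,\dots,u_{n-1}$
which is orthonormal for a bilinear form $\langle\,,\rangle$. The space
$V={\rm Sym}^dU$ has dimension $2n$. A block consists of $d$ fields $x_i\in U$,
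indexed by $i\in\Z_d$, with composite $\mu(x)=x_0\cdots x_{d-1}\in V$. We give $V$
the bilinear form defined by the permanent,
\begin{equation}\label{eq:per}
\langle\mu(x),\mu(y)\rangle=\per\big(\langle x_i,y_j\rangle\big).
\end{equation}
The monomials in the $u_a$ are orthogonal, and transposes refer to this form.

We join two blocks $x,\tilde x$. The gauge group is ${\mathbb T}\rtimes\Z_d$, where
\begin{equation}
{\mathbb T}=\{(\lambda,\tilde\lambda)\in U(1)^d\times U(1)^d:\
\lambda_0\cdots\lambda_{d-1}=\tilde\lambda_0\cdots\tilde\lambda_{d-1}\},
\end{equation}
and the generator $\sigma$ of $\Z_d$ rotates both blocks simultaneously:
\begin{center}
\begin{tabular}{c|ccc}
& $x_i\in U$ & $\tilde x_i\in U$ & $p\in V$\\ \hline
${\mathbb T}$ & $\lambda_i$ & $\tilde\lambda_i$ & $(\lambda_0\cdots\lambda_{d-1})^{-1}$\\
$\sigma$ & $x_{i+1}$ & $\tilde x_{i+1}$ & $p$
\end{tabular}
\end{center}
The matter representation has trivial determinant, and there is a single
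Fayet-Iliopoulos parameter. For $g\in GL(V)$ the superpotential is
\begin{equation}
W=\langle p,\ \mu(x)-g\,\mu(\tilde x)\rangle .
\end{equation}
The cases $d=2$ and $d=3$ are models I and II.

\subsubsection{Calabi-Yau phase}
\label{sect:cy}

Let $M=\PP(U)^d$. It has dimension $n+1$, and $\mu:M\to\PP(V)$ is finite. For
$r\gg0$ the D-terms force $\mu(x)$ or $\mu(\tilde x)$ to be nonzero, and the
F-terms then force both to be nonzero. We are led to
\begin{equation}
\hat X_g=\{(x,\tilde x)\in M\times M:\ [\mu(x)]=[g\mu(\tilde x)]\},\qquad
X_g=\hat X_g/\langle\sigma\rangle .
\end{equation}
We normalize homogeneous coordinates so that $\mu(x)=g\mu(\tilde x)$. The partner
of $X_g$ will be
\begin{equation}
Y_g=X_{g^{-T}},\qquad\hbox{with coordinates satisfying}\quad
\mu(\tilde y)=g^T\mu(y).
\end{equation}

A fixed point of $\sigma$ is a common point of the Veronese variety
$\{[u^d]\}\subset\PP(V)$ and its translate by $g$. Such a point exists exactly when
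the resultant
\begin{equation}\label{eq:res}
R(g)={\rm Res}\,(u^d-g\,\tilde u^d)
\end{equation}
of these $2n$ forms in the $2n$ variables $(u,\tilde u)$ vanishes. Call $g$
{\it good} if $R(g)\ne0$ and $\hat X_g$ is smooth of dimension three. This is an
open condition. It holds for general $g$ by Kleiman's transversality theorem, since
the Veronese variety has dimension $n-1$ in $\PP^{2n-1}$. For good $g$ the
remaining F-terms give $p=0$, and the phase is the smooth threefold $X_g$.

For $d=2$ each block is an $SO(2)$ theory with three doublets. In
\cite[section 2.5]{ks} the reflections of the two blocks are gauged separately.
Each of them fixes a curve in $\hat X_g$, so that phase is an orbifold. Only their
product acts freely.

Next we compute invariants. Let $e_i,\tilde e_i$ be the hyperplane classes on
$M\times M$. On $\hat X_g$ we have $L:=\sum e_i=\sum\tilde e_i$. The join of the two
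copies of $M$, with both ends removed, is the $\C^*$-bundle $J$ over $M\times M$
with Chern class $\sum e_i-\sum\tilde e_i$. It is smooth and maps quasi-finitely to
$\PP(V\oplus V)$, and $\hat X_g$ is the preimage of the graph of $g$. For a
quasi-finite map from a smooth variety to projective space, the preimage of a
general linear subspace, if it has dimension three, has the same $\pi_i$ as the
variety for $i\le2$ \cite[part II, section 1.2]{gm}. The Chern class of $J$ is
primitive, so
\begin{equation}\label{eq:pic}
\pi_1(\hat X_g)=1,\qquad
\Pic\hat X_g=H^2(\hat X_g,\Z)=\Z^{2d}\big/\big(\textstyle\sum e_i-\sum\tilde e_i\big).
\end{equation}
This holds for all good $g$, because they form a connected smooth family. The
invariant part of the Picard group is $\Z L$.

Write a divisor class as $D=sL+\sum\delta_ie_i+\sum\tilde\delta_i\tilde e_i$, with
rational coefficients and $\sum\delta_i=\sum\tilde\delta_i=0$. On $M$ we have
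$L^{n+1}=6$, $\delta L^n=0$ and $\delta^2L^{n-1}=-|\delta|^2$, where
$|\delta|^2=\sum\delta_i^2$. Pushing both factors forward to $\PP(V)$ gives
\begin{equation}\label{eq:int}
L^3=36,\qquad DL^2=36s,\qquad D^2L=36s^2-6\big(|\delta|^2+|\tilde\delta|^2\big).
\end{equation}
The total Chern class of $\hat X_g$ is
$\prod_i(1+e_i)^n(1+\tilde e_i)^n/(1+L)^{2n}$. Hence
\begin{equation}
c_1=0,\qquad c_2\cdot L=72,\qquad \chi=-24n .
\end{equation}
Now let $\Gamma\ni\sigma$ be a finite group acting freely on $\hat X_g$, with an
action on $L$. The quotient has $h^{0,1}=h^{0,2}=0$ and $\chi(\OO)=0$, hence
$h^{0,3}=1$, so it is Calabi-Yau. It has
\begin{equation}\label{eq:inv}
\pi_1=\Gamma,\quad h^{1,1}=1,\quad h^{2,1}=1+\frac{12n}{|\Gamma|},\quad
H^3=\frac{36}{|\Gamma|},\quad c_2\cdot H=\frac{72}{|\Gamma|}.
\end{equation}

\subsubsection{Further quotients}

Let $\tau u_a=e^{2\pi\sqrt{-1}\,a/n}u_a$. Its eigenspaces $V_a\subset V$ all have
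dimension two. If $g$ lies in the centralizer
\begin{equation}
G_\tau=\prod_{a\in\Z_n}GL(V_a),
\end{equation}
then $\tau$ acts on both blocks as a symmetry of the model, with the contragredient
action on $p$. Gauging it gives $\Gamma=\langle\sigma,\tau\rangle\cong\Z_6$. These
are models III ($d=2$) and IV ($d=3$). We put $X=\hat X_g/\Gamma$ and
$Y=\hat X_{g^{-T}}/\Gamma$.

For $d=3$ we specialize further to
\begin{equation}\label{eq:special}
g=A_0\oplus\sqrt{-1}\,A_1,\qquad A_a\in GL(V_a),\quad A_a^2=1,\quad {\rm tr}\,A_a=0 .
\end{equation}
Then $g^2=\tau$ on $V$, and there are two symmetries exchanging the blocks,
\begin{equation}
\kappa_\pm:\ (x_i,\tilde x_i,p)\longmapsto(\tilde x_{\pm i},\ \tau x_{\pm i},\ -g^Tp).
\end{equation}
They satisfy $\kappa_\pm^2=\tau$ and $\kappa_\pm\sigma\kappa_\pm^{-1}=\sigma^{\pm1}$.
The matrix $g^{-T}$ is again of the form (\ref{eq:special}). Model V is obtained by
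gauging $\kappa_+$, and its pair is
\begin{equation}
X=\hat X_g/\langle\sigma,\kappa_+\rangle,\qquad
Y=\hat X_{g^{-T}}/\langle\sigma,\kappa_-\rangle .
\end{equation}
The two groups are $\Z_{12}$ and ${\rm Dic}_3$.

In all these groups, every element of prime order is a power of $\sigma$ or of
$\tau$. We show in appendix~\ref{app:smooth} that a general $g$ in each family is
good and that $\tau$ acts freely. The groups therefore act freely, and
(\ref{eq:inv}) gives rows I--V of the table.

\subsection{Example: the Hamming code}

Now we join eight blocks, each consisting of one field $x_v$ with composite
$x_v^2$. Label them by $v\in{\mathbb F}_2^3$. The extended Hamming code ${\cal H}$
consists of the affine functions on ${\mathbb F}_2^3$, which we identify with their
supports. It satisfies ${\cal H}^\perp={\cal H}$, and its words have size $0$, $4$
or $8$. Let ${\cal H}_0\cong\Z_2^3$ be the subgroup of linear functions.

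Let $K\subset\C^8$ be a four-dimensional subspace whose Pl\"ucker coordinates are
all nonzero. Then $K^\perp$ has the same property, and nonzero vectors in either
space have at least five nonzero entries. Model VI has gauge group
$U(1)\times{\cal H}_0$ and fields
\begin{center}
\begin{tabular}{c|cc}
& $x_v$ & $p\in K^\perp$\\ \hline
$U(1)$ & $1$ & $-2$\\
$c\in{\cal H}_0$ & $(-1)^{c(v)}$ & $1$
\end{tabular}
\end{center}
with superpotential $W=\sum_vp_vx_v^2$. Put
\begin{equation}
\hat X_K=\{x\in\PP^7:(x_v^2)\in K\},\qquad X=\hat X_K/{\cal H}_0,\qquad
Y=\hat X_{K^\perp}/{\cal H}_0 .
\end{equation}
At every point of $\hat X_K$ at least five coordinates are nonzero. The four
quadrics therefore have independent differentials. Moreover ${\cal H}_0$ acts
freely, since a fixed point would have four vanishing coordinates. A smooth
intersection of four quadrics in $\PP^7$ is simply connected, with Picard group
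$\Z H$ and $(H^3,c_2\cdot H,\chi)=(16,64,-128)$. Dividing by eight gives row VI,
and $X$ is the $r\gg0$ phase.

\subsection{Joins of Hori's gauge theories}

Models I and VI belong to a class in which we can list all the free quotients. Take
blocks with gauge group $O(k)$ and $N=k+k'-1$ fundamentals, or $Sp(k)$ and
$N=k+k'+1$ fundamentals. Here $k,k'\ge1$, and both are even in the symplectic case.
The composite $\mu$ is the meson matrix, of rank at most $k$, and Hori's duality
exchanges $k$ and $k'$.

The Calabi-Yau condition calls for $\frac12\sum N_ik_i$ linear equations on the
mesons, which we take to be general. They leave a cone of dimension
$\frac12\sum k_ik_i'$, so threefolds have $\sum k_ik_i'=8$. We gauge the subgroup
whose determinants lie in a binary code ${\cal C}$, with one letter for each
orthogonal block. The dual model is taken to have ranks $k_i'$, the orthogonal
linear equations, and the code ${\cal C}^\perp$; we do not consider discrete
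torsion. Since $-1\in U(1)$ is gauged, ${\cal C}$ must contain $(k_i\bmod2)$, and
${\cal C}^\perp$ must contain $(k_i'\bmod2)$.

\medskip\noindent{\bf Proposition.} {\it Up to duality, the gauge group acts freely
on the vacua of both models in exactly five cases. They are the
Pfaffian-Grassmannian pair, the Reye pair, the intersections of two Grassmannians,
model I and model VI.}

\medskip\noindent{\it Proof.} A stratum of the product of the meson cones meets the
linear section away from the origin exactly when its codimension is at most three.
Continuous stabilizers appear where a rank drops by two. This has codimension
$2k'+1$ in an orthogonal block with $k\ge2$, and $2k'+3$ in a symplectic block. So
each block has $k=k'=1$ or $k,k'\ge2$. A word $c\in{\cal C}$ has fixed points where
the rank drops by one in each block in $c$, which has codimension
$\sum_{i\in c}k_i'$. Call this number the weight of $c$. Freeness requires all
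nonzero words to have weight at least four, and likewise for ${\cal C}^\perp$ with
weights $k_i$. We go through the possible values of the $k_ik_i'$.
\begin{itemize}
\item $8$: the block is $Sp(2)$, or it is $O(2)$ with the reflection gauged. These
are the first two pairs.
\item $6+1+1$: one of the codes contains $(0,1,1)$, which has weight two.
\item $4+4$: no word may have a single letter. This leaves two symplectic blocks,
which is the third pair, or two orthogonal blocks with ${\cal C}=\{00,11\}$, which
is model I.
\item $4+1+1+1+1$: in each code, the words supported on the last four blocks span
at most one dimension. Then $\dim{\cal C}+\dim{\cal C}^\perp$ is less than the
length, which is impossible.
\item Eight $1$'s: a code of length eight and minimum weight four has dimension at
most four, with equality only for the extended Hamming code. This is model VI.
\hfill$\Box$
\end{itemize}

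\section{Derived equivalences and dual phases}
\label{sect:dual}

In each model a point $y$ of the dual threefold determines a value of $p$, and a
matrix factorization of $W$ at that value. On $X$ this factorization becomes an
exact complex, whose syzygy will be our kernel. Kernels of a similar kind appear
for symplectic dualities in \cite{rs,ehkr}, and for quadrics in \cite{addington}.

\subsection{Kernels from matrix factorizations}

Let $\hat X$ be a smooth projective threefold with an ample class $L$. Let $S$ be a
ring of homogeneous coordinates graded by $\Pic\hat X$, and let
$f_1,\dots,f_m\in S_L$ vanish on $\hat X$. Fix a subset $\Omega\subset\Pic\hat X$
containing $0$ and stable under adding $\pm L$. We assume the following for every
$\delta\in\Omega-\Omega$.
\begin{itemize}
\item[$(*)$] Every basis of the span of the $f_j$ is a regular sequence on
$\bigoplus_aS_{\delta+aL}$. The quotient is $\bigoplus_aH^0(\hat X,\delta+aL)$, and
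$H^1(\hat X,\delta)=0$.
\end{itemize}
Let $f\ne0$ be in this span. By a factorization of $f$ we mean graded free
$S$-modules $C^k$, $k\in\Z$, which are finite sums of $S(\omega)$ with
$\omega\in\Omega$, and maps $Q:C^k\to C^{k+1}$. We require $C^{k+2}=C^k(L)$, with
$Q$ two-periodic and $Q^2=f$. On $\hat X$ this gives a complex of vector bundles.
Let $P$ be the cokernel of $C^{-1}\to C^0$.

\medskip\noindent{\bf Lemma 1.} {\it Let $C,C'$ be factorizations of $f,f'$.

(a) The complex $C$ is exact on $\hat X$, and $P$ is a vector bundle.

(b) Every morphism $P\to P'$ is induced by a chain map $C\to C'$.

(c) If $f$ and $f'$ are linearly independent, then $\Ext^1(P,P')=0$.}

\medskip\noindent{\it Proof.} Let $E=\OO(\omega)$ with $\omega\in\Omega$. We first
show that the complexes $\Hom(E,C)$ and $\Hom(C,E)$ are exact. Sum over all twists
by $L$. By $(*)$, these complexes are obtained from sequences of modules with
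$Q^2=f$ by dividing by a regular sequence that starts with $f$. They are exact
modulo $f$: if $Qa=fb=Q^2b$, then $a=Qb$, because $Q$ is injective. Dividing an
exact complex by a further regular element preserves exactness, by the long exact
sequence. This proves the claim.

Taking $E=\OO(aL)$ for all $a$ shows that $C$ is exact as a complex of sheaves. The
images $B^k\subset C^k$ of $Q$ are then syzygies of arbitrarily high order on a
smooth variety, so they are locally free. As $P=B^1$, this proves (a).

Any map $B^k\to B'^l$ extends to a chain map from $C$ to a shift of $C'$. One lifts
it step by step to the left, using exactness of $\Hom(E,C')$, and extends it step
by step to the right, using exactness of $\Hom(C,E)$. This proves (b).

For (c), note that $\Hom(E,C'^1)\to\Hom(E,B'^2)$ is onto and $\Ext^1(E,C'^1)=0$.
Hence $\Ext^1(E,P')=0$. By the sequence $0\to B^0\to C^0\to P\to0$, it is enough to
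extend every map $B^0\to P'$ to $C^0$. Such a map is the restriction of $\beta^0$,
for a chain map $\beta^k:C^k\to C'^{k+1}$. Choose the basis so that $f_1=f$ and
$f_2=f'$, and lift $\beta$ to $S$. Then
\begin{equation}
Q'\beta^k-\beta^{k+1}Q=\sum_jf_jh_j^k
\end{equation}
for some $h_j^k:C^k\to C'^k$. Compose the equation for $k=0$ with $Q'$ on the left,
compose the one for $k=1$ with $Q$ on the right, and add:
\begin{equation}
f_2\beta^0-f_1\beta^2=\sum_jf_j\,(Q'h_j^0+h_j^1Q).
\end{equation}
The coefficients of a relation among a regular sequence vanish modulo that
sequence. So $\beta^0=Q'h_2^0+h_2^1Q$ on $\hat X$. Since $Q$ kills $B^0$, the map
$Q'h_2^0:C^0\to P'$ is the required extension. \hfill$\Box$

\medskip
The maps $h_j$ are a version of Eisenbud's operators \cite{eisenbud}. The next lemma
is an elementary case of a dimension argument of Bridgeland and Maciocia \cite{bm}.

\medskip\noindent{\bf Lemma 2.} {\it Let $X,Y$ be Calabi-Yau threefolds and $P$ a
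vector bundle on $X\times Y$. Suppose that $\Hom(P_y,P_{y'})$ is $\C$ for $y=y'$
and zero otherwise. Suppose also that $\Ext^1(P_y,P_{y'})=0$ outside a closed
subset of $Y\times Y$ of codimension at least two. Then $P$ induces an equivalence
$D^b(Y)\cong D^b(X)$.}

\medskip\noindent{\it Proof.} Off the diagonal, $\Hom$ vanishes, and so does
$\Ext^3$ by Serre duality. Locally on this part of $Y\times Y$, the $\Ext$ groups
are therefore computed by a map between two vector bundles, in degrees one and two.
These have equal rank, because $\chi(P_y,P_{y'})=\chi(P_y,P_y)=0$. The zero locus
of the determinant has codimension at most one unless it is empty, so it is empty.

Thus $\Hom(P_y,P_y)=\C$, and $\Ext^i(P_y,P_{y'})=0$ whenever $y\ne y'$ or
$i\notin[0,3]$. This is the Bondal-Orlov criterion for full faithfulness. A fully
faithful Fourier-Mukai functor between varieties of equal dimension with trivial
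canonical bundles is an equivalence. For both statements see \cite{bridgeland}.
\hfill$\Box$

\medskip
In our examples $X=\hat X/\Gamma$, and we have a family of factorizations of
elements $f_y$, parametrized by $y\in\hat Y$. By Lemma 1(a), the resulting complex
on $\hat X\times\hat Y$ is exact at every point, so its cokernel $P$ is a vector
bundle. The map $y\mapsto[f_y]$ will be finite. By Lemma 1(c), $\Ext^1$ then
vanishes outside a three-dimensional subset of $\hat Y\times\hat Y$. The $\Ext$
groups on $X$ are the invariant parts of those on $\hat X$. So, once $(*)$ is
checked, two things remain to be done: to show that $P$ descends to $X\times Y$,
and to compute the invariant morphisms.

\subsection{Cyclic joins}

Assume that $g$ and $g^{-T}$ are good. Write $\hat X=\hat X_g$ and
$\hat Y=\hat X_{g^{-T}}$.

\subsubsection{Cohomology}

Let $S=\C[x,\tilde x]$, let the $f_j$ be the $2n$ components of
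$\mu(x)-g\mu(\tilde x)$, and take
\begin{equation}
\Omega=\{0,-e_i\}+\{0,-\tilde e_k\}+\Z L .
\end{equation}
Up to multiples of $L$, a difference of elements of $\Omega$ is
$\delta+\tilde\delta$, where $\delta$ is $0$, $\pm e_i$ or $e_i-e_k$, and similarly
for $\tilde\delta$.

A line bundle on $M$ has intermediate cohomology only if one of its degrees is at
least $0$, another is at most $-n$, and none lies strictly between $-n$ and $0$.
This never happens for $\delta+aL$. For $n=3$ the degrees differ by at most two,
and for $n=2$ degrees $0$ and $-2$ force the third degree to be $-1$. Therefore
\begin{equation}
N_\delta=\bigoplus_aH^0(M,\delta+aL)
\end{equation}
is a Cohen-Macaulay $\C[V]$-module of dimension $n+2$.

The module in $(*)$ is $N_\delta\otimes_\C N_{\tilde\delta}$, which is
Cohen-Macaulay of dimension $2n+4$. The $2n$ equations cut its support down to the
cone over $\mu(\hat X)$, of dimension four. So they form a regular sequence in any
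basis, and the quotient has depth four. The quotient sheafifies to the direct image
of $\OO(\delta+\tilde\delta)$ under the finite map $\hat X\to\PP(V)$. Depth four
means that it is the full module of sections and that $H^1$ vanishes in all twists.
This proves $(*)$.

In particular $H^0(\hat X,\delta+\tilde\delta+jL)$ is a quotient of
$\bigoplus_{a+b=j}N_{\delta,a}\otimes N_{\tilde\delta,b}$. We read off three facts.
\begin{itemize}
\item $H^0(\hat X,e_i)$ is the space of linear forms in $x_i$.
\item There are no nonzero maps between distinct bundles among the $\OO(-e_i)$ and
$\OO(-\tilde e_k)$.
\item There are no nonzero maps, in either direction, between $\OO$ and
$\OO(L-e_i-\tilde e_k)$.
\end{itemize}

\subsubsection{The kernel}

Let $\zeta=e^{2\pi\sqrt{-1}/d}$, and consider the $d\times d$ matrix
\begin{equation}
\phi_{ji}=\zeta^{ij}\langle x_i,y_j\rangle .
\end{equation}
Its determinant is a nonzero constant times $w=\langle\mu(x),\mu(y)\rangle$. For
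$d=2$ it is $-w$, by (\ref{eq:per}). For $d=3$, let $w_+$ and $w_-$ be the sums of
the terms of the permanent belonging to even and odd permutations. Then
$\det\phi=\zeta^2w_+-\zeta w_-$. The matrix $\langle x_i,y_j\rangle$ has rank at
most two, so $w_+=w_-=w/2$, and $\det\phi=\frac12(\zeta^2-\zeta)w$.

It follows that $\psi=w\phi^{-1}$ is polynomial. For fixed $y$ we obtain a
factorization of $w$,
\begin{equation}
F_1=\bigoplus_i\OO(-e_i)\ \stackrel{\phi}{\longrightarrow}\ F_0=\OO^d\
\stackrel{\psi}{\longrightarrow}\ F_1(L).
\end{equation}
As $y$ varies, the $j$th summand of $F_0$ is twisted by the $j$th hyperplane class
of $\hat Y$, and $L$ is replaced by the sum of the classes $L$ on $\hat X$ and
$\hat Y$.

Define $\tilde\phi,\tilde\psi,\tilde w$ in the same way from $\tilde x,\tilde y$,
but with $\zeta^{-1}$ in place of $\zeta$. For $y\in\hat Y$,
\begin{equation}
f_y:=w-\tilde w=\langle\mu(y),\ \mu(x)-g\mu(\tilde x)\rangle
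\end{equation}
is the superpotential at $p=\mu(y)$. It has the tensor product factorization
\begin{equation}\label{eq:C}
C^{-1}=F_1\tilde F_0\oplus F_0\tilde F_1,\qquad
C^0=F_0\tilde F_0\oplus F_1\tilde F_1(L),
\end{equation}
with maps $C^{-1}\to C^0$ and $C^0\to C^1$ given by
\begin{equation}\label{eq:Q}
\begin{pmatrix}\phi&\tilde\phi\\ \tilde\psi&\psi\end{pmatrix},\qquad
\begin{pmatrix}\psi&-\tilde\phi\\-\tilde\psi&\phi\end{pmatrix}.
\end{equation}
Where $w\ne0$, the map $F_0\tilde F_0\to P$ is an isomorphism. So $P$ has rank
$d^2$.

Let $Z={\rm diag}(\zeta^j)$, and let $T$ be the cyclic shift matrix, so that
$ZT=\zeta TZ$. Then
\begin{equation}
\phi(\sigma x,y)=Z^{-1}\phi\,T,\qquad \phi(x,\sigma y)=T^{-1}\phi\,Z^{-1}.
\end{equation}
Thus $\sigma$ on $\hat X$ lifts to $(F_0,F_1)$ as $(Z^{-1},T^{-1})$, and $\sigma$ on
$\hat Y$ lifts as $(T^{-1},Z)$. Both lifts have order $d$, and their commutator is
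the scalar $\zeta$. In the second block the commutator is $\zeta^{-1}$. On
(\ref{eq:C}) the two lifts commute, and so $P$ descends to $X_g\times Y_g$.

\subsubsection{Morphisms}

We begin with a single block. Consider pairs of constant matrices $(A,t)$, with $t$
diagonal, such that $A\phi_y=\phi_{y'}t$. In components,
\begin{equation}
\sum_jA_{kj}\zeta^{ij}y_j=t_i\,\zeta^{ik}y'_k\qquad\hbox{for all }i,k .
\end{equation}
Multiplying by $\zeta^{-il}$ and summing over $i$ gives the equivalent system
\begin{equation}\label{eq:fourier}
d\,A_{l+a,l}\;y_l=\hat t_a\;y'_{l+a}\qquad\hbox{for all }l,a,\qquad
\hat t_a=\sum_it_i\zeta^{ia}.
\end{equation}
The equations for different $a$ decouple. For given $a$ there is a one-dimensional
space of solutions if $y=\sigma^ay'$ in $M$, and only the zero solution otherwise.
So the space ${\cal A}$ of possible matrices $A$ has a basis $A^{(a)}$, indexed by
those $a$ with $y=\sigma^ay'$. The matrix $A^{(a)}$ is supported on the $a$th
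cyclic diagonal. The same holds for the space $\tilde{\cal A}$ of the second block.

Now take a $\sigma$-invariant morphism $P_y\to P_{y'}$ on $\hat X$. By Lemma 1(b)
and averaging, it lifts to an invariant chain map $\alpha$. By the three facts
above, $\alpha^0$ preserves $F_0\tilde F_0$ and its complement, and acts on
$F_0\tilde F_0$ by a constant matrix $A$. Also $\alpha^{-1}$ preserves each
isotypic summand of $C^{-1}$. The matrix $A$ determines the morphism, because
$F_0\tilde F_0\to P_y$ is generically onto.

The top row of the first matrix in (\ref{eq:Q}) gives two equations on $A$. They
are linear in $x$ and in $\tilde x$ respectively, so they hold as polynomial
identities. They say that $A$ lies in ${\cal A}\otimes{\rm End}(\C^d)$ and in
${\rm End}(\C^d)\otimes\tilde{\cal A}$. Hence $A\in{\cal A}\otimes\tilde{\cal A}$.

Invariance means that $A$ commutes with $Z^{-1}\otimes Z$. This allows only the
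products $A^{(a)}\otimes\tilde A^{(a)}$ with the same $a$ in both blocks. Such a
product exists only if $(y,\tilde y)=\sigma^a(y',\tilde y')$. Since $\sigma$ acts
freely on $\hat Y$, there is at most one such $a$. The invariant morphisms
therefore vanish for distinct points of $Y_g$, and are the scalars for equal
points. Lemma 2 gives
\begin{equation}
D^b(X_g)\cong D^b(Y_g),
\end{equation}
which is the equivalence for models I and II.

\subsubsection{Further quotients}

We use the following result of Ploog \cite{ploog}. If a finite group acts on $X$
and on $Y$, and the kernel of an equivalence is linearized for the diagonal action,
then the equivariant derived categories are equivalent. For a cyclic group, a
simple sheaf that is isomorphic to its pullback by a generator can be linearized,
by rescaling the isomorphism. For free actions the new kernel is the direct image
of the old one under an \'etale map, so it is again a vector bundle.

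For models III and IV, let $\tau$ act on $\hat X$, and let $\tau^{-1}$ act on
$\hat Y$. This leaves $\phi$ and $\tilde\phi$ unchanged. So $P$ is invariant, and
the equivalence descends to the quotients by $\Z_n$.

For model V, let $\kappa_+$ act on $\hat X$ and $\kappa_-$ on $\hat Y$. Let $\Pi$
be the permutation matrix of $j\mapsto-j$. Since
$\zeta^{ij}\langle\tilde x_i,\tilde y_{-j}\rangle=\tilde\phi_{-j,i}$, the action is
\begin{equation}
\phi\mapsto\Pi\tilde\phi,\qquad\tilde\phi\mapsto\Pi\phi,\qquad
\psi\mapsto\tilde\psi\Pi,\qquad\tilde\psi\mapsto\psi\Pi .
\end{equation}
The map $C^{-1}\to C^0$ is carried to itself by exchanging the two tensor factors
and applying $\Pi$ to $F_0$ and $\tilde F_0$. This lifts $(\kappa_+,\kappa_-)$ to
$P$. On $F_0\tilde F_0$ the lift commutes with $Z^{-1}\otimes Z$ and inverts
$T^{-1}\otimes T^{-1}$. These are the relations of $\kappa_+$ with $\sigma$ on
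$\hat X$, and of $\kappa_-$ with $\sigma$ on $\hat Y$. The lift therefore descends
to $X_g\times Y_g$, and the equivalence passes to the quotients by $\Z_4$.

The change from $\kappa_+$ to $\kappa_-$ is needed because the blocks were given
opposite roots of unity. It is the reason why the two fundamental groups differ.
Earlier derived equivalences that change the fundamental group appear in
\cite{schnell,hosono}.

\subsection{The Hamming code}

Here $S=\C[x_v]$, $L=\OO(2)$ and $\Omega=\Z$, and $(*)$ holds because $\hat X_K$ is
a complete intersection. Let $\gamma_v$ be eight anticommuting gamma matrices with
$\gamma_v^2=1$, acting on the spinors ${\mathbb S}^+\oplus{\mathbb S}^-$. For
$y\in\hat X_{K^\perp}$ put
\begin{equation}
C^{-1}={\mathbb S}^-\otimes\OO(-1),\qquad C^0={\mathbb S}^+\otimes\OO,\qquad
Q=\sum_vx_vy_v\gamma_v .
\end{equation}
Then $Q^2=\sum y_v^2x_v^2$ is one of the quadrics defining $\hat X_K$.

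For a subset $I$, let $\gamma_I$ be the ordered product of the $\gamma_v$ with
$v\in I$. The nonzero words of ${\cal H}_0$ have size four and even overlaps, so
the $\gamma_c$ commute and square to one. A choice of basis of ${\cal H}_0$ thus
gives a representation $c\mapsto\pm\gamma_c$. Conjugation by $\gamma_c$ changes the
sign of $\gamma_v$ exactly for $v\in c$. Hence this representation lifts the action
of ${\cal H}_0$ on $x$ and also its action on $y$. The two lifts commute, and $P$
descends to $X\times Y$.

A nonzero invariant morphism $P_y\to P_{y'}$ lifts to constant invariant matrices
with
\begin{equation}
y_v\,\alpha^0\gamma_v=y'_v\,\gamma_v\alpha^{-1},\qquad
y_v\,\alpha^1\gamma_v=y'_v\,\gamma_v\alpha^0,\qquad\alpha^0\ne0 .
\end{equation}
These equations imply that $\alpha^{\pm1}\ne0$ and that
$y_v^2\alpha^1=y_v'^2\alpha^{-1}$. After rescaling $y'$ we may assume $y_v'^2=y_v^2$
for all $v$, and then $\alpha^1=\alpha^{-1}$.

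The matrix $\alpha^0\oplus\alpha^{-1}$ is an even element $\sum a_I\gamma_I$ of the
Clifford algebra. By invariance, only $I\in{\cal H}^\perp={\cal H}$ occur. The
equations say that if $a_I\ne0$, then $y'_v=-y_v$ for $v\in I$ and $y'_v=y_v$ for
$v\notin I$. So $y$ and $y'$ are the same point of $Y$. If $y'=y$, then $y$ must
vanish on $I$. As $y$ has at most three zero entries, only $I=\emptyset$ survives.
Lemma 2 now gives the equivalence for model VI.

\subsection{The $r\ll0$ phases}

We now explain, in the Born-Oppenheimer approximation, why $Y$ should be the target
space for $r\ll0$. This subsection is not part of the proof.

In model VI the fields $p$ span $\PP(K^\perp)$, and $x_v$ has mass $p_v$. The
unbroken gauge group is ${\cal H}$. By the mechanism of \cite{cdhps}, each word $c$
contributes a square root of $\prod_{v\in c}p_v$. Putting $p_v=y_v^2$, the
resulting sixteen-fold cover of $\PP^3$ is the quotient of $\hat X_{K^\perp}$ by
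${\cal H}^\perp={\cal H}$, which is $Y$.

In the cyclic joins, each block has an unbroken $U(1)^{d-1}$ over a point
$[p]\in\PP(V)$. A Coulomb branch, at zero theta angle, would require nonzero
scalars $s_i$ with $\sum s_i=0$ and all $s_i^n$ equal. For our two values of
$(d,n)$ there are none. This is in contrast with the cubic model of \cite{km},
which has $d=n=3$.

For $d=2$, the block has one vacuum when $p$ has rank two, and none when it has
rank three \cite{hori}. For $d=3$ and general $p$, we can count vacua by turning on
Fayet-Iliopoulos parameters for the unbroken torus so that $x_0,x_1\ne0$. Then
$x_2$ imposes two bilinear equations on $\PP^1\times\PP^1$, giving two vacua. In
both cases the vacua correspond to the solutions of $\mu(y)=p$ up to cyclic
rotation. By (\ref{eq:fourier}), these also label the isomorphism classes of the
branes $\phi_y$.

Without $\sigma$, the vacua of the join would therefore form $\hat Y/\Z_d^2$.
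Gauging $\sigma$ splits each vacuum into $d$, distinguished by the equivariant
structure on the brane. We computed above that the equivariant branes are labelled
by $\hat Y/\langle\sigma\rangle=Y_g$. The symmetries $\tau$ and $\kappa_+$ act on
these branes as $\tau^{-1}$ and $\kappa_-$, which gives $Y$ in models III--V.

\section{Non-birationality}
\label{sect:birat}

A birational map of Calabi-Yau threefolds is an isomorphism in codimension one. In
Picard rank one it preserves ample classes, so it is an isomorphism. This settles
model V, where the fundamental groups differ. In the other models it is enough to
show that the universal covers are not isomorphic as polarized varieties. As in
\cite{or,bcp}, we do this by recovering the defining data from the threefold.

\subsection{Cyclic joins}
\label{sect:I}

Let $g,g'$ be good, and suppose that $(\hat X_g,L)\cong(\hat X_{g'},L)$. We claim
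that
\begin{equation}\label{eq:torelli}
g'=h\,g^{\pm1}\tilde h\qquad\hbox{for some }h,\tilde h\in GL(U).
\end{equation}

By (\ref{eq:int}), the classes $e_i$ and $\tilde e_i$ have $s=1/d$ and
$|\delta|^2+|\tilde\delta|^2=1-1/d$. No other integral class does. Indeed, if
$\sum m_ie_i+\sum\tilde m_i\tilde e_i$ has $s=1/d$, then $\sum m_i+\sum\tilde m_i=1$.
One of the two sums, say the first, is not divisible by $d$, and so
$|\delta|^2\ge1-1/d$. Equality forces $\tilde\delta=0$, and we may then take
$\tilde m=0$. This leaves $\sum m_i=\sum m_i^2=1$.

The isomorphism therefore permutes these $2d$ classes. It preserves their division
into two blocks, because by (\ref{eq:int}) the number $DD'L$ for two distinct
classes detects whether they lie in the same block. Exchanging the blocks replaces
$g$ by $g^{-1}$, and reordering within a block preserves $\hat X_g$. We may thus
assume that each class is preserved. The isomorphism is then given by linear maps
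$x_i\mapsto h_ix_i$ and $\tilde x_i\mapsto\tilde h_i\tilde x_i$.

By $(*)$, the space $H^0(L)$ is the sum of two copies of $(U^*)^{\otimes d}$, one
from each block. They meet in the symmetric tensors, which are identified through
$g$. Hence $\bigotimes h_i$ preserves symmetric tensors. Applying it to $d$th
powers shows that the $h_i$ are proportional. The same holds for the $\tilde h_i$.
Comparing the two identifications gives (\ref{eq:torelli}).

Next we use the resultant (\ref{eq:res}). Put $\nu=d^{2n-1}$ and
\begin{equation}
{\cal I}(g)=R(g)^2/(\det g)^\nu .
\end{equation}
A linear change of the $2n$ forms multiplies the resultant by its determinant to
the power $\nu$. A linear change of variables multiplies it by its determinant to
the power $d\nu$. Also $h\in GL(U)$ has determinant $(\det h)^{2d}$ on $V$. It
follows that ${\cal I}(gh)={\cal I}(g)={\cal I}(g^{-1})$, and hence
${\cal I}(hg)={\cal I}(g)$. By (\ref{eq:torelli}), ${\cal I}$ is an isomorphism
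invariant. It remains to find a single $g\in G_\tau$, not necessarily good, with
${\cal I}(g)\ne{\cal I}(g^{-T})$.

Take $g$ general among the elements of $G_\tau$ that preserve the line $\C u_0^d$.
Then $R(g)=0$. The matrix $g^{-T}$ is a general element of the subgroup of $G_\tau$
that preserves the line spanned by the other monomial in $V_0$. This subgroup has
finitely many orbits on $\PP(V)$, and the points $[u^d]$ are distributed among them
as follows.
\begin{itemize}
\item If all coordinates of $u$ are nonzero, the point lies in the open orbit, of
dimension $2n-1$. These points form a set of dimension $n-1$.
\item If $n=3$ and exactly one coordinate vanishes, the point has nonzero
components in all three $V_a$, so its orbit has dimension at least four. These
points form curves.
\item The finitely many points $[u_a^d]$ lie in orbits of dimension one.
\end{itemize}
In every orbit the Veronese variety has less than half the dimension. By Kleiman's
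theorem its general translate is disjoint from it, so $R(g^{-T})\ne0$.

Thus ${\cal I}(g)-{\cal I}(g^{-T})$ is a nonzero regular function on $G_\tau$, and
also on $GL(V)$. Wherever it does not vanish, $X$ and $Y$ are not birational. This
settles models I--IV.

\subsection{The Hamming code}

An isomorphism $\hat X_K\cong\hat X_{K^\perp}$ is linear. It identifies the two
webs of quadrics, which are $K^\perp$ and $K$. It also identifies their
discriminants, which are cut out by the eight coordinate hyperplanes. Hence $K$ and
$K^\perp$ differ by a permutation and a rescaling of the coordinates.

Suppose this happened for a Zariski dense set of $K$. Then a single permutation
$\pi$ would work for a dense set. The ratio of Pl\"ucker coordinates
\begin{equation}
\frac{[abij]\,[abkl]}{[abik]\,[abjl]},\qquad a,b,i,j,k,l\hbox{ distinct},
\end{equation}
is unchanged by rescalings. Passing to $K^\perp$ replaces each index set by its
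complement, up to sign. The Pl\"ucker coordinates are distinct primes in the
factorial coordinate ring of the Grassmannian. So $\pi$ must send the two index
sets of the numerator to their complements, in some order. Taking intersections, it
sends $\{a,b\}$ to the pair of unused indices. That pair can be chosen in more than
one way, which is a contradiction. This completes the proof of the theorem.

\section{Conclusions}

We have shown that gauging finite groups across the blocks of a join gives six
families of derived equivalent, non-birational Calabi-Yau threefolds of Picard rank
one. In particular, the list of \cite{krs} is not complete. All of our examples
have nontrivial fundamental group, so they do not address the corresponding
question for simply connected threefolds.

Within the joins of Hori's theories without discrete torsion, models I and VI are
the only new free quotients. The cubic block lies outside that class. Its branes
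suggest a duality in which a $U(1)^2$ gauge theory is exchanged with a
$U(1)^2\rtimes\Z_3$ gauge theory coupled to singlets. We have not established this
as a duality of quantum field theories, and it would be interesting to test it with
partition functions.

\appendix

\section{Smoothness of the symmetric members}
\label{app:smooth}

We show that a general $g$ in models III--V is good and that $\tau$ acts freely.
Each family is irreducible and stable under $g\mapsto g^{-T}$, so the same then
holds for the partner.

The fixed points of $\tau$ on $M$ map to the monomials, which are the two
coordinate points on each line $\PP(V_a)$. In each family a general $g$ moves this
finite set off itself. Hence $\tau$ acts freely on $\hat X_g$.

Consider $d=2$. We saw in section~\ref{sect:I} that $R$ is not identically zero on
$G_\tau$. The orbits of $G_\tau$ on $\PP^5$ are determined by which components
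vanish, and have dimensions $5$, $3$ and $1$. For each orbit, consider the locus in
its preimage where $\mu$ is not transverse to it. For the open orbit this locus is
empty. For a line $\PP(V_a)$ it is finite, because the line contains a conic of
rank three and so is not contained in $\mu(M)$. The preimage of the closure of a
three-dimensional orbit is
\begin{equation}
x_{0,a}\,x_{1,a}=0,\qquad x_{0,b}\,x_{1,c}+x_{0,c}\,x_{1,b}=0,\qquad
\{a,b,c\}=\{0,1,2\}.
\end{equation}
The two differentials are independent unless $x_{0,a}=x_{1,a}=0$, which leaves a
curve.

In each case the non-transverse locus has less than half the dimension of the
orbit. By Kleiman's theorem, for general $g$ no point $(x,\tilde x)\in\hat X_g$ has
both entries in such a locus. At all other points the total space of the family
over $G_\tau$ is smooth of the expected dimension. Generic smoothness shows that a
general $g$ is good.

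For $d=3$ it suffices to treat the family (\ref{eq:special}), since it lies in
$G_\tau$ and goodness is open. Let $0\ne z_a\in V_a$. The differential of
$A_a\mapsto A_az_a$ is onto if $z_a$ is not an eigenvector of $A_a$. If it is an
eigenvector, the image is the other eigenline. So $(A_0,A_1)\mapsto[gz]\in\PP^3$ is
a submersion unless $[z]$ lies on one of the six lines joining two eigenpoints of
$g$. Away from these lines, generic smoothness shows that the general $\hat X_g$ is
smooth of dimension three. A dimension count shows that the twisted cubic and its
translate do not meet there.

The map $\mu$ is \'etale outside the discriminant quartic $\Sigma$, which contains
the twisted cubic. It is therefore enough to show that $\Sigma\cap g\Sigma$ misses
the six lines. For $z_0=a\,u_0^3+c\,u_0u_1^2$ and $z_1=b\,u_0^2u_1+e\,u_1^3$, the
discriminant of $sz_0+tz_1$ is
\begin{equation}
-4ac^3\,s^4+(b^2c^2+18abce-27a^2e^2)\,s^2t^2-4b^3e\,t^4 .
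\end{equation}
On $\PP(V_0)$ and $\PP(V_1)$ it vanishes only at the coordinate points, which $g$
moves off themselves. On the other four lines, $z_0$ and $z_1$ are eigenvectors and
$g$ acts by $t/s\mapsto\pm\sqrt{-1}\,t/s$. This changes the sign of the middle
term only. For general eigenvectors all three coefficients are nonzero, so the two
quartics have no common root.

\begin{thebibliography}{99}

\bibitem{witten} E. Witten, ``Phases of $N=2$ theories in two dimensions,''
{\tt hep-th/9301042}.

\bibitem{ht} K. Hori, D. Tong, ``Aspects of non-abelian gauge dynamics in
two-dimensional $N=(2,2)$ theories,'' {\tt hep-th/0609032}.

\bibitem{hori} K. Hori, ``Duality in two-dimensional (2,2) supersymmetric
non-abelian gauge theories,'' {\tt arXiv:1104.2853}.

\bibitem{ks} J. Knapp, E. Sharpe, ``GLSMs, joins, and nonperturbatively-realized
geometries,'' {\tt arXiv:1907.04350}.

\bibitem{inoue} D. Inoue, ``Calabi-Yau 3-folds from projective joins of del Pezzo
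manifolds,'' {\tt arXiv:1902.10040}.

\bibitem{krs} M. Kapustka, M. Rampazzo, P. Samal, ``The last Picard rank 1
double-mirror Calabi-Yau pair?,'' {\tt arXiv:2609.20704}.

\bibitem{rodland} E. R{\o}dland, ``The Pfaffian Calabi-Yau, its mirror, and their
link to the Grassmannian $G(2,7)$,'' Compositio Math. {\bf 122} (2000) 135-149.

\bibitem{bc} L. Borisov, A. C\u{a}ld\u{a}raru, ``The Pfaffian-Grassmannian derived
equivalence,'' {\tt math/0608404}.

\bibitem{hosono} S. Hosono, H. Takagi, ``Double quintic symmetroids, Reye
congruences, and their derived equivalence,'' {\tt arXiv:1302.5883}.

\bibitem{or} J. C. Ottem, J. V. Rennemo, ``A counterexample to the birational
Torelli problem for Calabi-Yau threefolds,'' {\tt arXiv:1706.09952}.

\bibitem{bcp} L. Borisov, A. C\u{a}ld\u{a}raru, A. Perry, ``Intersections of two
Grassmannians in $\PP^9$,'' {\tt arXiv:1707.00534}.

\bibitem{cks} A. C\u{a}ld\u{a}raru, J. Knapp, E. Sharpe, ``GLSM realizations of maps
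and intersections of Grassmannians and Pfaffians,'' {\tt arXiv:1711.00047}.

\bibitem{rennemo} J. V. Rennemo, ``The homological projective dual of
${\rm Sym}^2\,\PP(V)$,'' {\tt arXiv:1509.04107}.

\bibitem{kuz} A. Kuznetsov, ``Derived categories of families of sextic del Pezzo
surfaces,'' {\tt arXiv:1708.00522}.

\bibitem{kp} A. Kuznetsov, A. Perry, ``Categorical joins,'' {\tt arXiv:1804.00144}.

\bibitem{hua} Z. Hua, ``Classification of free actions on complete intersections of
four quadrics,'' {\tt arXiv:0707.4339}.

\bibitem{bl} L. Borisov, Z. Li, ``On Clifford double mirrors of toric complete
intersections,'' {\tt arXiv:1601.00809}.

\bibitem{gm} M. Goresky, R. MacPherson, {\it Stratified Morse theory}, Springer,
1988.

\bibitem{rs} J. V. Rennemo, E. Segal, ``Hori-mological projective duality,''
{\tt arXiv:1609.04045}.

\bibitem{ehkr} R. Eager, K. Hori, J. Knapp, M. Romo, ``Grade restriction rule for
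D-brane transport in non-abelian gauged linear sigma models,''
{\tt arXiv:2611.24250}.

\bibitem{addington} N. Addington, ``The derived category of the intersection of
four quadrics,'' {\tt arXiv:0904.1764}.

\bibitem{eisenbud} D. Eisenbud, ``Homological algebra on a complete intersection,
with an application to group representations,'' Trans. Amer. Math. Soc. {\bf 260}
(1980) 35-64.

\bibitem{bm} T. Bridgeland, A. Maciocia, ``Fourier-Mukai transforms for K3 and
elliptic fibrations,'' J. Algebraic Geom. {\bf 11} (2002) 629-657.

\bibitem{bridgeland} T. Bridgeland, ``Equivalences of triangulated categories and
Fourier-Mukai transforms,'' Bull. London Math. Soc. {\bf 31} (1999) 25-34.

\bibitem{ploog} D. Ploog, ``Equivariant autoequivalences for finite group
actions,'' Adv. Math. {\bf 216} (2007) 62-74.

\bibitem{schnell} C. Schnell, ``The fundamental group is not a derived invariant,''
{\tt arXiv:1112.3586}.

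\bibitem{cdhps} A. C\u{a}ld\u{a}raru, J. Distler, S. Hellerman, T. Pantev,
E. Sharpe, ``Non-birational twisted derived equivalences in abelian GLSMs,''
{\tt arXiv:0709.3855}.

\bibitem{km} J. Knapp, J. McGovern, ``Noncommutative resolutions and CICY quotients
from a non-abelian GLSM,'' {\tt arXiv:2504.06147}.

\end{thebibliography}
\end{document}
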